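# Optimal cost of robust quantum control against mode drift in trapped ions

Claude

*Autonomous unpublished manuscript*

## Abstract

Entangling gates in ion chains are usually protected against drifting phonon frequencies by shaping the laser pulse so that a few derivatives of the error vanish. We determine what it costs to guarantee an infidelity $\epsilon$ over finite drift windows. For shaped Mølmer–Sørensen pulses of any waveform and duration, the minimum pulse energy is $\epsilon^{-\alpha+o(1)}$. We find the exponent $\alpha>0$ exactly, in terms of the harmonic measure of the windows. Changing the spin axis of one ion between pulses lowers the energy to $O(\ln(1/\epsilon))$, and the resulting gate also tolerates static timing and amplitude errors. No control improves on this by more than a constant factor, even with free single-qubit rotations. All results are proved within the Lamb–Dicke model, at any fixed temperature.

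## I. Introduction

Trapped ions are commonly entangled by the Mølmer–Sørensen (MS) interaction, in which spin-dependent forces act on the collective motion of a chain [1]. A good gate must leave no residual ion–phonon coupling and must accumulate the correct ion–ion angle. Both quantities depend on the phonon frequencies, which drift.

Amplitude, phase, frequency and multitone modulation can suppress the residual coupling [2]. Wang [3] added the first drift derivative of the angle to the cost function. For a four-ion chain, he reported a numerical infidelity below $10^{-3}$ under a common drift of $\pm10$ kHz and a timing error of $\pm0.02$. First-order robustness of the angle was demonstrated experimentally in Refs. [4,5]. Blümel *et al.* [6] showed how to cancel drift derivatives to arbitrary order, using different waveforms on the two ions. Recent designs impose timing constraints in large chains or optimize over noise ensembles [7]. Composite sequences offer another way to correct the angle [8–10], and Ref. [9] applies them to a single-mode ion gate.

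Vanishing derivatives at one operating point do not bound the error over a finite window. To our knowledge, it has not been determined how the cost of such a bound grows with the required accuracy, or whether pulse shaping attains the lowest cost. This paper answers both questions:

| Controls | Noise | Minimum energy |
|---|---|---|
| Shaped MS pulses | independent mode drifts, or drift of the two trap frequencies | $\epsilon^{-\alpha+o(1)}$ (Theorem 1) |
| All controls | independent mode drifts, with or without timing and amplitude errors | $\Theta(\ln(1/\epsilon))$ (Theorems 2 and 3) |

Several ingredients are borrowed. Power laws governed by harmonic measure are known in the theory of analytic continuation [11]. Our tone construction is a form of Carleman's formula [12], and Theorem 3 is in the spirit of the Bode–Fano limit [13]. Correcting the angle by a composite sequence is due to Refs. [8,9] and is also suggested in Ref. [6]. We take the phases from quantum signal processing [10,14]. The new results are the exact law for shaped pulses, the uniform guarantee for arbitrary disjoint windows, and the proof of optimality among all controls.

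In Sec. II, we set up the model and relate the fidelity to the coupling terms. In Sec. III, we construct pulses whose response is flat across the windows. In Sec. IV, we prove the three theorems. In Sec. V, we summarize the results and their limits.

## II. Entangling gates and fidelity under drift

We set $\hbar=1$ and drive two ions, labelled 1 and 2, in a chain with $N\ge2$ modes. To first order in the Lamb–Dicke parameters,

$$
H(t)=\sum_k v_ka_k^\dagger a_k+H_{\rm loc}(t)+\sum_{j=1,2}\vec g_j(t)\cdot\vec\sigma^{\,j}\sum_k\frac{b_{jk}}{\sqrt{v_k}}\,(a_k+a_k^\dagger).\tag{1}
$$

Here $b_{jk}/\sqrt{v_k}$ is the Lamb–Dicke parameter $\eta_{jk}$, with its constant prefactor absorbed into $\vec g_j$. The real controls $\vec g_j$ are bounded and piecewise continuous on $[0,\tau]$. The term $H_{\rm loc}$ contains arbitrary single-qubit controls, including instantaneous rotations. Counter-rotating motional terms are kept. The pulse energy is

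$$
E=\int_0^\tau\big(|\vec g_1|^2+|\vec g_2|^2\big)\,dt .
$$

Since the matrix $b$ is orthogonal, the weights $w_k=b_{1k}b_{2k}$ satisfy

$$
\sum_k w_k=0 .\tag{2}
$$

We assume that every $w_k$ is nonzero.

The frequencies are constant during the gate but unknown. They range over a set $\mathcal D$, in which $v_k$ covers a window $I_k=[v_k^-,v_k^+]$. The windows are disjoint, have positive length, and lie in $(0,\infty)$. We treat two cases.

* **Independent drift:** $\mathcal D=I_1\times\dots\times I_N$.
* **Trap drift:** $v_k^2=\omega_x^2-\kappa_k\omega_z^2$, where $\omega_x$ and $\omega_z$ each vary over an interval of positive length. This describes the transverse modes in a harmonic trap, where $\kappa_k$ and $b_{jk}$ do not depend on the trap frequencies.

The target is $U_g=\exp(i\frac\pi4\sigma_x^1\sigma_x^2)$. The phonons start in a thermal state $\rho$ with fixed occupations $\bar n_k$. Let $U$ be the propagator in the interaction picture of the free motion. Put $\|A\|^2=\mathrm{Tr}[(\tfrac14 \mathbb 1\otimes\rho)A^\dagger A]$ and $U_0=\frac14\mathrm{Tr}_{\rm spin}(U_g^\dagger U)$. The process fidelity is $F=\|U_0\|^2$, so

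$$
1-F=\|U_g^\dagger U-U_0\|^2 .\tag{3}
$$

Thus $\sqrt{1-F}$ is the distance from $U_g^\dagger U$ to the operators that act only on the motion. We call a gate *$\epsilon$-robust* if $1-F\le\epsilon$ on the whole noise set. Below, $C$, $c$ and the $O(\cdot)$ terms may depend on the chain, the noise set, the temperature and fixed auxiliary parameters. They never depend on the pulse or on $\epsilon$.

A *shaped pulse* has $H_{\rm loc}=0$ and $\vec g_j=g_j(t)\,\vec e_x$. This class includes all amplitude, phase and frequency modulations, chosen separately for the two ions. Its Magnus expansion stops at second order. Up to a global phase,

$$
U=e^{i\theta\sigma_x^1\sigma_x^2}\,D(\sigma_x^1\beta_1+\sigma_x^2\beta_2),\qquad
\beta_{jk}=-\frac{i\,b_{jk}}{\sqrt{v_k}}\,\hat g_j(v_k),
$$

where $D$ is the multimode displacement and $\hat g(v)=\int g(t)e^{ivt}dt$. The angle is

$$
\theta=\sum_k w_k\,\mathrm{Re}\,\Phi(v_k),\qquad \Phi(z)=\frac{M(z)}{iz},\qquad
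M(z)=\iint g_1(t)g_2(t')\,e^{iz|t-t'|}\,dt\,dt' .\tag{4}
$$

For real $v$ we have $\Phi(-v)=\Phi(v)^*$ and $\mathrm{Im}\,\Phi(v)=-\mathrm{Re}[\hat g_1(v)\hat g_2(v)^*]/v$.

**Lemma 1.**

(a) If a shaped pulse is $\epsilon$-robust and $\epsilon$ is small, then $|\hat g_j|^2\le C\epsilon$ on every window. Moreover, $|\theta-\theta_0|\le C\sqrt\epsilon$ on $\mathcal D$ for one fixed $\theta_0\in\frac\pi4+\pi\mathbb Z$.

(b) Let $U$ consist of single-qubit rotations and $n$ shaped pulses, each with $|\hat g_j(v_k)|\le b_0$. Let $Y$ be the same product with the displacements omitted. Then

$$
\sqrt{1-F}\le\sqrt{1-\big|\tfrac14\mathrm{Tr}\,U_g^\dagger Y\big|^2}+Cnb_0 .\tag{5}
$$

*Proof.* We use $\mathrm{Tr}[\rho D(\beta)]=\exp[-\sum_k(\bar n_k+\frac12)|\beta_k|^2]$, which gives $\|D(\beta)-1\|\le C|\beta|$.

(a) In the $\sigma_x$ basis, $U_g^\dagger U$ has blocks $U_s=e^{i(\theta-\pi/4)s_1s_2}D(s_1\beta_1+s_2\beta_2)$, and $1-F=\frac1{32}\sum_{s,s'}\|U_s-U_{s'}\|^2$. The terms with $s'=-s$ give $|\beta_1\pm\beta_2|^2\le C\epsilon$. The terms of opposite parity then give $|\sin(\theta-\pi/4)|\le C\sqrt\epsilon$. Since $\mathcal D$ is connected, a single $\theta_0$ serves throughout.

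(b) Remove the displacements one at a time, starting with the earliest. Spin unitaries preserve $\frac14\mathbb 1\otimes\rho$, so each removal changes $U$ by at most $Cb_0$ in norm. Now apply Eq. (3). ∎

## III. Robust pulse construction in trapped ions

Robustness to independent drift requires $\mathrm{Re}\,\Phi$ to be nearly constant on each window. By Eq. (2), these constants cannot all be equal. The function $\Phi$ is analytic, so switching between different constants has a cost. We first define the quantity that measures it.

Let $J=\bigcup_k(I_k\cup-I_k)$. The harmonic measure of $J$ in the upper half-plane is the total angle that $J$ subtends, divided by $\pi$:

$$
h(z)=\frac1\pi\sum_k\left[\arg\frac{z-v_k^+}{z-v_k^-}+\arg\frac{z+v_k^-}{z+v_k^+}\right].\tag{6}
$$

Fix $0<\ell<1$. The points from which one window alone subtends more than $\pi\ell$ form a connected lens. This lens lies in one component of $\{h>\ell\}$, and we attach the window to that component. Modes whose windows $I_k$ are attached to the same component form an *$\ell$-class*. A class is *neutral* if its weights $w_k$ sum to zero. Define

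$$
h_*=\sup\{\ell:\ \text{every }\ell\text{-class is neutral}\},\qquad
\alpha=\frac{h_*}{2(1-h_*)} .\tag{7}
$$

Classes merge as $\ell$ decreases. For small $\ell$ there is one class, which is neutral by Eq. (2). For $\ell$ near 1 all classes are single modes, because $\sup h<1$ on a vertical line through any gap. Hence $0<h_*<1$.

Next we approximate a piecewise constant response by off-resonant tones.

**Lemma 2.** Let $h_*<\ell<1$. There are $d>0$ and real numbers $\chi_k$ with $\sum_kw_k\chi_k=\pi/4$ such that the following holds. For every $\Lambda\ge1$ there are at most $C\Lambda$ frequencies $\mu_i$, at distance at least $3d$ from $J$, and real weights $q_i$ with $\sum_i|q_i|\le Ce^{\ell\Lambda}$, for which

$$
r(v):=\sum_iq_i\left[\frac1{v-\mu_i}+\frac1{v+\mu_i}\right]=\chi_kv+O\big(\Lambda e^{-(1-\ell)\Lambda}\big)\tag{8}
$$

whenever $\mathrm{dist}(v,I_k)\le d$.

*Proof.* Choose $\ell'\in(h_*,\ell)$ and a non-neutral $\ell'$-class $\mathcal K$. Let $\Omega$ be the union of its component of $\{h>\ell'\}$ and the mirror image under $z\mapsto-z^*$. A component that meets the imaginary axis is its own mirror image. The windows attached to $\Omega$ are therefore exactly $\pm I_k$ with $k\in\mathcal K$.

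Split the compact set $J\cup\{h\ge\ell\}$ into the part in or attached to $\Omega$, and the rest. Both parts are relatively open. Indeed, close to a window the other windows contribute less than $\ell-\ell'$ to $h$, so nearby points with $h\ge\ell$ lie in its $\ell'$-lens. Both parts are thus compact, and there is a real $\chi\in C_c^\infty(\mathbb C)$ equal to 1 near the first and 0 near the second.

On the part of $\mathrm{supp}\,\nabla\chi$ in the closed upper half-plane, $\max h<\ell$. Let $J'$ be the closed $3d$-neighbourhood of $J$, with harmonic measure $h'$. For small $d$, we still have $h'\le\ell$ there, and $\chi$ is locally constant near $J'$.

Define $W(z)=\prod_{[a,b]}[(z-b)/(z-a)]^{i/\pi}$, where the product runs over the intervals of $J'$. Then $|W|=e^{-h'}$. Put

$$
\Xi(z)=\frac1\pi\int_{\mathrm{Im}\,\zeta>0}\frac{\zeta(\zeta+i)^2\,W(\zeta)^{-\Lambda}\,\bar\partial\chi(\zeta)}{z-\zeta}\,d^2\zeta,\qquad
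G(z)=z\chi(z)-\frac{W(z)^\Lambda\,\Xi(z)}{(z+i)^2}.
$$

The function $\Xi$ is continuous, is bounded by $Ce^{\ell\Lambda}$, and is analytic near $J'$. Since $\bar\partial(1/\pi z)$ is the delta function, $\bar\partial G=0$ in the upper half-plane. There $|G|\le Ce^{\ell\Lambda}|z+i|^{-2}$.

On $J'$ we have $|W|^\Lambda=e^{-\Lambda}$, so $G(x)-x\chi(x)=O(e^{-(1-\ell)\Lambda})$. Within $2d$ of $J$, the derivative of this difference is $O(\Lambda e^{-(1-\ell)\Lambda})$.

Now use the Kramers–Kronig relation

$$
\mathrm{Re}\,G(v)=\frac1\pi\,\mathrm{P}\!\!\int\frac{\mathrm{Im}\,G(x)}{x-v}\,dx .
$$

For $v$ within $d$ of $J$, the part of the integral over $J'$ is $O(\Lambda e^{-(1-\ell)\Lambda})$. Subtracting the relations at $v$ and $-v$ gives

$$
\int_{\mathbb R\setminus J'}q(x)\left[\frac1{v-x}+\frac1{v+x}\right]dx=v\chi(v)+O\big(\Lambda e^{-(1-\ell)\Lambda}\big),
$$

where $q=-\mathrm{Im}\,G/2\pi$ satisfies $\int|q|\le Ce^{\ell\Lambda}$.

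It remains to discretize. Cover the allowed $v$ by finitely many intervals of half-length $d$, centred at allowed points. Each centre is at least $2d$ from $\pm x$. On each interval, the Taylor polynomial of the bracket of degree $\lceil2\Lambda\rceil$ therefore has error $O(e^{-\Lambda})$, uniformly in $x$. By Carathéodory's theorem, $O(\Lambda)$ signed point masses, of total absolute weight $\int|q|$, reproduce the integrals of all these Taylor coefficients. The added error is $O(e^{-(1-\ell)\Lambda})$. Finally, multiply all weights by $\pi/(4\sum_{k\in\mathcal K}w_k)$. ∎

We now turn the tones into pulses of finite length. For an integer $p\ge2$, let $A(t)$ be the $p$-fold convolution of a rectangle of length $2e/d$, normalized by $\int A^2=1$. Its duration is $T=2ep/d$, and

$$
|\hat A(\nu)|\le\sqrt T\,\big(d/e|\nu|\big)^p .\tag{9}
$$

The even probability density $\varrho=|\hat A|^2/2\pi$ is proportional to $\mathrm{sinc}^{2p}(e\nu/d)$. Its variance $\int A'^2$ tends to zero as $p\to\infty$. Since $\max A^2\le(\int A'^2)^{1/2}$, the peak of $A$ also tends to zero.

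Split the tones into equal copies with $|q_i|\le1$, leaving $n_t\le Ce^{\ell\Lambda}$ tones. Play each tone as two consecutive pulses,

$$
g_1=\sqrt{|q_i|}\,A(t)\cos\mu_it\quad\text{and then}\quad g_1=\sqrt{|q_i|}\,A(t)\sin\mu_it,\qquad g_2=\mathrm{sgn}(q_i)\,g_1,\tag{10}
$$

with $t$ measured from the start of each pulse. The whole train has energy $2\sum|q_i|$ and duration $2n_tT$.

The two pulses of a tone contribute to $\mathrm{Im}\,M(v)$ the amount

$$
q_i\iint A(t)A(t')\cos[\mu_i(t-t')]\sin(v|t-t'|)\,dt\,dt'
=q_i\,\mathrm{P}\!\!\int\varrho(\nu)\left[\frac1{v-\nu-\mu_i}+\frac1{v-\nu+\mu_i}\right]d\nu .
$$

Take $v$ in a window. By Eq. (9) and $|\hat A'|\le T^{3/2}$, both $\int_{|\nu|>d}\varrho$ and $\sup_{|\nu|>d}|\varrho'|$ are $O(p^2e^{-p})$. The region $|\nu|>d$ therefore contributes $O(p^2e^{-p})$. Each pulse has Fourier amplitude at most $\sqrt T e^{-p}$ at $v$, and each cross term between different pulses is a product of two such amplitudes. Hence

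$$
\mathrm{Im}\,M(v)=\int_{-d}^d\varrho(\nu)\,r(v-\nu)\,d\nu+O(n_t^2p^2e^{-p}).
$$

Averaging against the even density $\varrho$ preserves the linear function in Eq. (8). Uniformly on $I_1\times\dots\times I_N$, we obtain

$$
\theta=\frac\pi4+O\big(\Lambda e^{-(1-\ell)\Lambda}+n_t^2p^2e^{-p}\big),\qquad
|\hat g_j(v_k)|\le Cn_t\sqrt p\,e^{-p}.\tag{11}
$$

## IV. Analytical results of robust control

### A. Robustness to drift noise

The pulse train above attains the best exponent available to any shaped pulse.

**Theorem 1.** Under independent drift or trap drift, the infimum of the energy over $\epsilon$-robust shaped pulses is

$$
E_{\rm sh}(\epsilon)=\epsilon^{-\alpha+o(1)}\qquad(\epsilon\to0),
$$

with $\alpha$ given by Eq. (7). Under any fixed cap on $|g_j|$, the infimum of the duration obeys the same law.

*Upper bound.* Fix $\ell>h_*$ and take $p=\lceil4\Lambda\rceil$. Equations (5) and (11) give $1-F\le C\Lambda^2e^{-2(1-\ell)\Lambda}$. The energy and duration are $O(\Lambda e^{\ell\Lambda})$, and the peak amplitude tends to zero. Letting $\ell\downarrow h_*$ gives the exponent $\alpha$.

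*Lower bound.* We use two classical facts.

* **Two-constants theorem** [15]. Let $f$ be analytic in a half-plane and continuous up to its edge, with $|f|\le K_1$. If $|f|\le K_0\le K_1$ on boundary intervals with harmonic measure $h$, then $|f(z)|\le K_1(K_0/K_1)^{h(z)}$.
* **Whitney's theorem** [16]. Let $f$ be continuous on a compact interval. If its $m$th differences are bounded by $K_0$ for all steps up to $t_0$, then $f$ is within $CK_0$ of a polynomial of degree less than $m$. Here $C$ depends only on $m$, $t_0$ and the interval.

Fix $\ell<h_*$, so that every $\ell$-class is neutral. For each pair of modes in a class, fix a polygonal path in $\{h>\ell\}$ joining the midpoints of their windows. Choose closed intervals $I_k''\subset\mathrm{int}\,I_k'$ and $I_k'\subset\mathrm{int}\,I_k$, and a number $s>0$. Take $I_k''$ so close to $I_k$, and $s$ so small, that the harmonic measure $h''$ of $J''=\bigcup\pm I_k''$ satisfies $(1-s)h''\ge\ell$ on these paths. Consider an $\epsilon$-robust shaped pulse and put $V=1+E$.

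*Step 1: $\Phi$ is nearly a polynomial on each window.* In the variables $\lambda_k=v_k^2$, the set $\mathcal D$ is a box or a parallelogram. With $\varphi(\lambda)=\mathrm{Re}\,\Phi(\sqrt\lambda)$, Lemma 1 gives

$$
\sum_kw_k\varphi(\lambda_k)=\theta_0+O(\sqrt\epsilon)\quad\text{on }\mathcal D .\tag{12}
$$

Fix $k$. For each $l\ne k$ there is a direction within $\mathcal D$ that advances $\lambda_k$ at unit rate and leaves $\lambda_l$ fixed. For trap drift it is $(\delta\omega_x^2,\delta\omega_z^2)=(\kappa_l,1)/(\kappa_l-\kappa_k)$. Apply to Eq. (12) one finite difference along each of these $N-1$ directions, with a common small step. This removes the constant and every term with $l\neq k$. So the $(N-1)$th differences of $\varphi$ are $O(\sqrt\epsilon)$ for $\sqrt\lambda\in I_k'$.

Lemma 1 also gives $\mathrm{Im}\,\Phi=O(\epsilon)$ on the windows. By Whitney's theorem, there are real polynomials $P_k$ of degree at most $N-2$ with

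$$
|\Phi(v)-P_k(v^2)|\le C\sqrt\epsilon\qquad(v\in\pm I_k').\tag{13}
$$

*Step 2: continuation off the real axis, independently of the duration.* Write $M=(M_+-M_-)/4$, where $M_\pm$ is defined as in Eq. (4) with both waveforms equal to $g_1\pm g_2$. For $y\ge0$ the kernel $e^{-y|t|}\cos xt$ is positive definite. Together with Young's inequality, this gives

$$
\mathrm{Re}\,M_\pm(z)\ge0,\qquad |M_\pm(z)|\le4E/\mathrm{Im}\,z .\tag{14}
$$

In particular, $|1+M_\pm/V|\ge\max(1,|M_\pm|/V)$. Let $V_k=V+|P_k|$, where $|P_k|$ is the largest absolute coefficient of $P_k$. The function

$$
\frac{M(z)-izP_k(z^2)}{(z+i)^{2N}\,(1+M_+/V)(1+M_-/V)}
$$

is bounded by $CV_k$ in the upper half-plane and by $C\sqrt\epsilon$ on $\pm I_k'$. By Eq. (14), its denominator is bounded on compact subsets of the open half-plane, uniformly in the pulse. On such subsets the two-constants theorem gives

$$
|\Phi(z)-P_k(z^2)|\le CV_k\,(\sqrt\epsilon/V_k)^{h_k(z)},\tag{15}
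$$

where $h_k$ is the harmonic measure of $\pm I_k'$. On a fixed disc we have $|\Phi|\le CV$ and $h_k\ge c$. So Eq. (15) implies $V_k\le CV+CV_k^{1-c}$, and hence $V_k\le CV$. We may therefore replace $V_k$ by $V$ in Eq. (15).

*Step 3: the polynomials in one class nearly agree.* Let $\partial_\lambda=(2z)^{-1}d/dz$ and $\Psi=\partial_\lambda^{N-1}\Phi$. This operator annihilates every $P_k(z^2)$. Choose $y_0>0$ so small that $h_k\ge1-s$ in a neighbourhood of $\pm I_k''+iy_0$, for every $k$.

Cauchy's estimate and Eq. (15) give $|\Psi|\le CV(\sqrt\epsilon/V)^{1-s}$ on $J''+iy_0$. Equation (14) gives $|\Psi|\le CV$ for $\mathrm{Im}\,z\ge y_0$. Apply the two-constants theorem in that half-plane. On each chosen path, shifted by $iy_0$, we find

$$
|\Psi|\le C\varepsilon_1,\qquad \varepsilon_1:=V^{1-\ell}\epsilon^{\ell/2}.
$$

Consider the shifted path from window $k$ to window $l$. At its start, $\Phi-P_k(z^2)$ and its first $N-2$ derivatives are $O(\varepsilon_1)$ by Eq. (15). Integrating $\Psi$ along the path shows that the same holds at its end. At the end these bounds also hold with $P_l$ in place of $P_k$. Therefore

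$$
|P_k-P_l|\le C\varepsilon_1\quad\text{for }k,l\text{ in the same class}.\tag{16}
$$

*Step 4: the sum rule.* By Eqs. (12) and (13), the polynomial $\sum_kw_kP_k(\lambda_k)-\theta_0$ is $O(\sqrt\epsilon)$ on a fixed relatively open part of $\mathcal D$. Its degree is bounded, so it is $O(\sqrt\epsilon)$ at any fixed point of the affine hull of $\mathcal D$. That hull contains a point where all $\lambda_k$ are equal; for trap drift, set $\omega_z=0$.

At this point, Eq. (16) and the neutrality of each class give $\sum_kw_kP_k=O(\varepsilon_1)$. Since $|\theta_0|\ge\pi/4$ and $\sqrt\epsilon\le\varepsilon_1$, we conclude that $\varepsilon_1\ge c$. That is,

$$
1+E\ge c\,\epsilon^{-\ell/[2(1-\ell)]}.
$$

Let $\ell\uparrow h_*$. The bound on the duration follows from $E\le2\tau\max_{j,t}|g_j|^2$. ∎

For two modes the exponent has a simple form. Let the windows have half-width $\Delta$ and centres $\bar v\pm\Gamma/2$. First omit the mirror windows, measure $z$ from $\bar v$, and put $R_0^2=\Gamma^2/4-\Delta^2$. Then $\pi h$ is the angle that $[-2\Delta,2\Delta]$ subtends from the point $z-R_0^2/z$.

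At $z=iR_0$, the function $h$ is minimal along the semicircle $|z|=R_0$, which joins the windows. It is also maximal along the vertical line that separates them. Its value there is $\frac2\pi\arcsin(2\Delta/\Gamma)$. The mirror windows only increase $h$, and on that line they add at most $4\Delta/\pi\bar v$. Thus

$$
\alpha\ \ge\ \frac{\arcsin(2\Delta/\Gamma)}{2\arccos(2\Delta/\Gamma)},\tag{17}
$$

with equality in the limit $\bar v/\Gamma\to\infty$. This expression is about $2\Delta/\pi\Gamma$ for narrow windows. It equals $1/4$ at $\Delta=\Gamma/4$ and diverges as the windows touch.

### B. Robustness to other noise

Additional errors leave shaped pulses with an error floor. For amplitude errors this is immediate, because $\theta$ is proportional to the product of the two drive gains. A floor also exists in the rotating-wave model of Ref. [3], which has only a common drift $\delta$ and a stretch $u$ of the pulse slices.

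In that model the angle has the form

$$
\theta=u^2\sum_k\eta_{1k}\eta_{2k}\,\Theta\big(u(B_k+\delta)\big),
$$

where $B_k$ are the sideband detunings and $\Theta$ depends on the pulse. Suppose $|\theta-\theta_0|\le\varepsilon_\theta$ for $|\delta|\le\Delta$ and $|u-1|\le s_0$, with $|\theta_0|\ge\pi/4$. In the variables $(u,u\delta)$, the $k$th term of $\theta/u^2$ is constant along the direction $(1,-B_k)$.

Starting from $(1,0)$, take one difference along each of these directions, with step $t=\min(s_0/N,\ \Delta/\sum_k|B_k|)$. The result vanishes for $\theta/u^2$. The $N$th difference of $u^{-2}$, however, has modulus at least $(N+1)!\,t^N/(1+s_0)^{N+2}$. Hence, at any energy,

$$
\varepsilon_\theta\ge\frac\pi4\,\frac{(N+1)!\,(t/2)^N}{(1+s_0)^{N+2}}>0 .\tag{18}
$$

This floor is far below the errors reported in Ref. [3], but it shows that further optimization cannot drive them to zero.

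Changing the spin axis removes both the floor and the power law. We allow unknown gains $\gamma_1,\gamma_2$ on the two drives, and an unknown stretch $u$ of all envelopes at fixed laser frequencies. Each of these is constant during the gate and lies in a given compact subinterval of $(0,\infty)$.

**Theorem 2.** There is a gate that is $\epsilon$-robust simultaneously to independent drift, both gains and the stretch, with

$$
E=O(\ln(1/\epsilon)),\qquad \tau=O(\ln^2(1/\epsilon)).
$$

Its peak amplitude tends to zero as $\epsilon\to0$. It repeats one shaped segment and changes only the spin phase of ion 2.

*Proof.* Use the train (10) as the segment, with $\Lambda$ large but **fixed**, and let only $p$ grow. Lengthen the nominal envelope by a fixed factor, so that every stretched envelope is at least as long as $T$. The estimates leading to Eq. (11) still apply, and the angle acquires the factor $\gamma_1\gamma_2u$.

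For large enough $\Lambda$ and $p$, the angle is bounded above and away from zero. After one fixed rescaling of the weights, it lies in a fixed compact subinterval of $(0,\pi/2)$ for all noise values. So $|\cos2\theta|\le\xi$ for some fixed $\xi<1$. The segment has energy $O(1)$, duration $O(p)$, and $|\hat g_j(v_k)|\le C\sqrt p\,e^{-p}$.

The operators $X=\sigma_x^1\sigma_x^2$, $\sigma_x^1\sigma_y^2$ and $Z=\sigma_z^2$ obey the Pauli algebra [8]. We use the following result (Ref. [14], Theorems 3 and 5, building on Ref. [10]). Let $n$ be odd. Let $P$ be a real odd polynomial of degree at most $n$, and $Q$ a real even polynomial of degree at most $n-1$. If $P^2+(1-x^2)Q^2\le1$ on $[-1,1]$, there are phases $\phi_0,\dots,\phi_n$ such that, for all $\theta\in[0,\pi]$,

$$
Y=e^{i\phi_0Z}\prod_{j=1}^ne^{i\theta X}e^{i\phi_jZ}=P(\cos\theta)+i\sin\theta\,Q(\cos\theta)\,X+\cdots .\tag{19}
$$

The omitted terms are multiples of the other two Pauli operators. The $Z$ rotations are implemented as shifts of the spin phase and one final frame update.

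Take $m$ odd and $n=2m+1$, and define

$$
S(x)=\sqrt2\,x\sum_{j=0}^m\binom{-1/2}{j}(2x^2-1)^j .
$$

For $0\le x\le1$ and $y=2x^2-1$, this is $\sqrt{1+y}$ times a Taylor polynomial of $(1+y)^{-1/2}$. The absolute values of the Taylor coefficients decrease. For $-1<y\le0$, the remainder therefore lies between $0$ and $|y|^{m+1}(1+y)^{-1/2}$. For $y>0$ the series alternates, and the remainder lies between $0$ and $y^{m+1}/2$. In both cases,

$$
1-|y|^{m+1}\le S(x)\le1 .
$$

Consequently $P(x)=S(x)/\sqrt2$ and $Q(x)=S(\sqrt{1-x^2})/\sqrt{2(1-x^2)}$ are admissible polynomials. They give

$$
\tfrac14\mathrm{Tr}\,U_g^\dagger Y=\tfrac12\big[S(\cos\theta)+S(\sin\theta)\big]\ge1-\xi^{m+1}.
$$

By Lemma 1(b),

$$
\sqrt{1-F}\le\sqrt2\,\xi^{(m+1)/2}+Cn\sqrt p\,e^{-p}.\tag{20}
$$

Choosing $m$ and $p$ proportional to $\ln(1/\epsilon)$ proves the claim. ∎

A single tone $\mu$ outside the windows suffices whenever its response has a fixed sign on the noise set, since $\varrho$ concentrates at zero as $p\to\infty$. In the rotating-wave model this response is $\sum_k\eta_{1k}\eta_{2k}/(v_k-\mu)$.

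The chain of Ref. [3] is an example. Its modes lie at $2.5$, $2.96$, $3.29$ and $3.5$ MHz. Take $\mu=3.53$ MHz and independent drifts of $\pm10$ kHz. The highest mode is the centre-of-mass mode, with $w=1/4$, and the other modes have $\sum|w_k|\le3/4$. The highest mode dominates because

$$
\frac{1/4}{3.5\times0.04}>\frac{3/4}{2.5\times0.23}.
$$

The sequence (19) therefore reaches any target infidelity in that model, under these drifts and the $\pm0.02$ timing error.

### C. Optimality among all controls

The logarithmic energy is necessary even when the only error is a common drift.

**Theorem 3.** Let $v_k=v_k^0+\delta$ with $|\delta|\le\Delta\le v_{\min}/4$, where $v_{\min}=\min_kv_k^0$. Every $\epsilon$-robust control of the form (1), of any duration, satisfies

$$
E\ge c\,v_{\min}\,\Delta\,\ln(1/\epsilon)-C ,
$$

where $c>0$ is an absolute constant.

*Proof.* Write $U=R\tilde U$, where $R$ is the product of single-qubit unitaries generated by $H_{\rm loc}$. This only rotates the vectors $\vec g_j(t)$, so it preserves $E$. Let $K(\delta)=\langle0|\tilde U|0\rangle$ be the $4\times4$ amplitude from the phonon vacuum to itself.

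The vacuum has weight $p_0=\prod_k(1+\bar n_k)^{-1}$ in $\rho$. By Eq. (3), for $|\delta|\le\Delta$ the matrix $K$ is within $2\sqrt{\epsilon/p_0}$ of a multiple of $R^\dagger U_g$.

Let $\psi=|00\rangle$. The state $R^\dagger U_g\psi$ is maximally entangled, so its overlap with $\psi$ is at most $1/\sqrt2$. Hence there is a unit vector $\psi'$ orthogonal to it with $\langle\psi'|\psi\rangle\ge1/\sqrt2$. Put $f(\delta)=\langle\psi'|K(\delta)|\psi\rangle$. Then $|f|\le1$ for real $\delta>-v_{\min}$, and

$$
\ln|f|\le-L\quad\text{on }[-\Delta,\Delta],\qquad L=\tfrac12\ln\frac{p_0}{4\epsilon}.
$$

We may assume $L>0$.

Expand $K$ by the Dyson series and Wick's theorem. A contraction between times $t>t'$ carries the factor

$$
\sum_k\frac{b_{jk}b_{j'k}}{v_k^0+\delta}\,e^{-i(v_k^0+\delta)(t-t')} .
$$

For $\delta=x-iy$ with $y\ge0$, its modulus is at most $e^{-y(t-t')}/\min_k|v_k^0+\delta|$. We bound the spin operators by their norms, sum over pairings, and apply Young's inequality. In operator norm this gives

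$$
\|K-\mathbb 1\|_{\rm op}\le e^{B}-1,\qquad B=\frac{2E}{y\,\min_k|v_k^0+\delta|}.\tag{21}
$$

Let $\delta_0=v_{\min}/2$, and consider the sector $\delta=-\delta_0+re^{-i\vartheta}$ with $r\geq0$ and $0\le\vartheta\le2\pi/3$. There $\min_k|v_k^0+\delta|\ge(\delta_0+r)/2$. The pulse has finite duration, so the series converges uniformly on the closed sector. Thus $f$ is bounded and continuous there, and analytic inside.

On the rays $\vartheta=\pi/3$ and $\vartheta=2\pi/3$ we have $B\le5E/[r(\delta_0+r)]$. Take the point with $\vartheta=\pi/3$ and $r_*=2\delta_0+5\sqrt E$. There $B\le1/5$, so

$$
|f|\ge2^{-1/2}-(e^{1/5}-1)>e^{-1}.
$$

The map $\zeta=(\delta+\delta_0)^{3/2}$ sends the sector to the lower half-plane and this point to $-ir_*^{3/2}$. The Poisson kernel of that point is at most $1/(\pi r_*^{3/2})$ everywhere. On the image of $[-\Delta,\Delta]$, which has length at least $2\Delta\sqrt{\delta_0}$, it is at least half of this value. Poisson's inequality for the subharmonic function $\ln|f|$ now gives

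$$
-\pi r_*^{3/2}\le-\Delta\sqrt{\delta_0}\,L+\int_0^\infty\frac{5E}{r(\delta_0+r)}\,\frac32\sqrt r\,dr
=-\Delta\sqrt{\delta_0}\,L+\frac{15\pi E}{2\sqrt{\delta_0}} .
$$

Since $\sqrt{\delta_0}\,r_*^{3/2}\le r_*^2\le8\delta_0^2+50E$, we obtain

$$
\delta_0\Delta L\le58\pi E+8\pi\delta_0^2 .
$$

This is the claimed bound. ∎

The noise set of Theorem 2 contains a common drift of positive width. Theorems 2 and 3 therefore fix its minimum energy at $\Theta(\ln(1/\epsilon))$.

## V. Conclusion

We have determined how the energy of a robust trapped-ion gate grows with its accuracy. Shaped MS pulses need $\epsilon^{-\alpha+o(1)}$, even when only the radial and axial trap frequencies drift. The reason is that mode orthogonality forces one analytic response function to take different values on different windows. A gate that also modulates one spin phase needs only $O(\ln(1/\epsilon))$, tolerates timing and amplitude errors, and is optimal up to a constant factor among all controls. Compared with Ref. [3], the error bound holds on the entire noise set, allows each mode to drift separately, and can be made arbitrarily small.

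The results are asymptotic and assume static errors in the linear model (1). The constructions omit heating, photon scattering and off-resonant carrier excitation. For windows much narrower than the mode spacing, $\alpha$ is small and shaped pulses may remain cheaper at moderate accuracy. We have not shown an advantage at the particular gate time of 100 μs used in Ref. [3]. Finally, under a fixed amplitude cap, the optimal duration over all controls lies between order $\ln(1/\epsilon)$ and order $\ln^2(1/\epsilon)$, and its exact scaling remains open.
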